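# A speed limit and stable multisoliton complexes in the parametrically driven nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a soliton of the undamped, parametrically driven nonlinear Schrödinger equation can minimise the energy at fixed momentum only if its speed exceeds an explicit bound. The bound applies to solitons of any shape and is nearly optimal for strong driving. We also prove that for every driving strength $0<h<1$ and every $n\ge2$ there are infinitely many linearly stable travelling complexes of $n$ solitons.

## I. Introduction

The parametrically driven nonlinear Schrödinger equation,

$$i\psi_t+\psi_{XX}+2|\psi|^2\psi-\psi=h\psi^*,\tag{1}$$

is an amplitude equation for Faraday waves, phase-sensitively amplified optical pulses and easy-plane ferromagnets (see [1] for references). For $0<h<1$ it has the quiescent solitons $\psi_+=A_+\operatorname{sech}A_+X$ and $\psi_-=iA_-\operatorname{sech}A_-X$, where $A_\pm=\sqrt{1\pm h}$. Since (1) is not galilean invariant, they cannot be set in motion by a boost.

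Barashenkov, Zemlyanaya and Bär [1] continued these solutions numerically in the velocity $V$. They showed that an exponentially localised soliton cannot be faster than

$$c=A_++A_-=\big(2+2\sqrt{1-h^2}\big)^{1/2},$$

and related translational instabilities to the extrema of the momentum $P(V)$. In their computations $\psi_-$ is stable at high speeds, $\psi_+$ has a stable interval for $h\le0.25$, and one two-soliton complex has a narrow stable window at $h=0.05$. They concluded that under strong forcing only fast solitons are stable. Later work has added damping [2] and fractional diffraction [3].

As far as we know, these stability results all rest on numerical computation. In particular, the conclusion about strong forcing covers only the branches that were computed, and no stable travelling complex has been reported for large $h$. Our aim is to obtain statements that hold for all $0<h<1$ and are proved analytically.

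The paper is organised as follows. In section II we show that *every* soliton which is a local minimum of the energy at fixed momentum satisfies

$$V^2\ge\max\Big\{\frac{c^2}{8},\ \frac83(\sqrt3-1)\,h\Big\}.\tag{2}$$

The coefficient of $h$ is $1.95\ldots$, and it cannot be raised above $2$.

Section III deals with $\psi_-$. We continue it over the whole range $|V|<c$ and show that the sign of $dP/dV$ decides its nonlinear stability. It is unstable when (2) fails and stable near $V=c$. For small $h$ there is exactly one threshold, which we compute to first order.

In section IV we construct linearly stable complexes of any number of solitons. They are made of $\psi_-$ solitons for arbitrary $h$, and of $\psi_+$ solitons for small $h$. Section V summarises the results and lists what remains unproved.

## II. Steadily travelling waves: a lower bound on the speed

### A. Integrals of motion

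Setting $\psi=i\phi(x,t)$ with $x=X-Vt$ turns (1) into

$$i\phi_t=L_0\phi-2|\phi|^2\phi,\qquad L_0\phi=-\phi''+\phi-h\phi^*+iV\phi'.$$

A *soliton* is a nonzero time-independent solution in $H^1(\mathbb R)$. We take $|V|<c$ throughout; for $|V|\ge c$ the bound (2) is trivial. Solitons are then smooth and decay exponentially. With $\phi=f+ig$ they satisfy

$$-f''-Vg'+A_-^2f=2|\phi|^2f,\qquad -g''+Vf'+A_+^2g=2|\phi|^2g.\tag{3}$$

We use the real scalar product $\langle u,v\rangle=\operatorname{Re}\int u^*v\,dx$ and the integrals

$$K=\int|\phi'|^2,\quad M=\int(A_-^2f^2+A_+^2g^2),\quad N=\int|\phi|^4,\quad P=2\int fg'.$$

The evolution is well posed in $H^1$ and conserves the momentum $P$ and the energy $E=K+M-N$. Solitons are the critical points of $S=E-VP=Q-N$, where $Q=\langle L_0\phi,\phi\rangle=K+M-VP$. For any real $\lambda$,

$$K+\lambda^2M-\lambda cP=\int(f'+\lambda A_+g)^2+(g'-\lambda A_-f)^2.\tag{4}$$

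Hence $|P|\le2\sqrt{KM}/c$, and $\sqrt Q$ is equivalent to the $H^1$ norm.

A soliton satisfies $Q=2N$ and has the first integral

$$|\phi'|^2=A_-^2f^2+A_+^2g^2-|\phi|^4.\tag{5}$$

Let $T=VP/2$, $K_f=\int f'^2$, $K_g=\int g'^2$ and $G=\int g^2$. The two relations above, and the second equation (3) multiplied by $g$, give

$$M=K+N,\qquad T=K-\tfrac12N,\qquad K_g+A_+^2G-T=2\int|\phi|^2g^2.\tag{6}$$

### B. Linearisation and notions of stability

Small perturbations obey $w_t=\Lambda w$ with $\Lambda=-iL$. The self-adjoint operator $L$ has the quadratic form

$$\langle Lw,w\rangle=Q(w)-2\int|\phi|^2|w|^2-4\int(\operatorname{Re}\phi^*w)^2,\tag{7}$$

which the linearised flow conserves. Note that $L\phi'=0$ and $L\phi=-4|\phi|^2\phi$.

We distinguish three notions. A soliton is *orbitally stable* if solutions of (1) that start close to it in $H^1$ stay close to its translates for all time. It is *linearly stable* if $\|w(t)\|_{H^1}\le C(1+|t|)\|w(0)\|_{H^1}$. This places the spectrum of $\Lambda$ on the imaginary axis while allowing for the drift caused by a change of velocity. It is *energetically stable* if

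$$\langle Lw,w\rangle\ge0\quad\text{whenever}\quad\langle i\phi',w\rangle=0.\tag{8}$$

Every local minimum of $E$ at fixed $P$ satisfies (8).

### C. The speed limit

We now show that *(8) implies (2), with no assumption on the shape or symmetry of the soliton.*

The momentum is twice the area enclosed by the orbit in the $(f,g)$-plane. It is therefore unchanged by shears and squeezes of that plane, and by the dilations of $x$ used in Derrick's argument [4]. Accordingly, the variations $g$, $\phi^*$ and $x\phi'$ are all orthogonal to $i\phi'$. Put $W=4\int f^2g^2$.

For the real variation $w=g$, equations (6) and (7) give

$$\langle Lg,g\rangle=K_g+A_-^2G-2\int|\phi|^2g^2-W=T-2hG-W.$$

Thus (8) requires

$$2hG\le T-W.\tag{9}$$

For the other two variations we use $Q(\phi^*)=Q(\phi)+4T$, $\int(f^2-g^2)^2=N-W$ and $L(x\phi')=-2\phi''+iV\phi'$. These yield

$$\langle L\phi^*,\phi^*\rangle=4(T-N+W),\quad\langle Lx\phi',x\phi'\rangle=K,\quad\langle Lx\phi',\phi^*\rangle=2(K_f-K_g).$$

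The determinant of this $2\times2$ form must be nonnegative, so $T\ge N-W+(K_f-K_g)^2/K$. By (6) this is equivalent to

$$\frac{4K_fK_g}{K}\ge\frac32N-W.\tag{10}$$

In particular $T\ge W$ and $T\ge N-W$. Adding these gives $2T\ge N$, that is, $K\ge N$. Consequently

$$|V|=\frac{2K-N}{|P|}\ge\frac{c\,(2K-N)}{2\sqrt{K(K+N)}}\ge\frac{c}{\sqrt8},$$

which is the first half of (2).

For the second half, note that $T=-V\int f'g$, whence

$$T^2\le V^2K_fG.\tag{11}$$

Since $T>0$, we have $G>0$ and so $T-W>0$. By (9) and (11),

$$V^2K_f\ge\frac{2hT^2}{T-W}\ge2h(T+W)=2h\Big[K-\Big(\frac N2-W\Big)\Big].$$

For any real $\mu$ one has $K_fK_g/K\le\mu^2K_f+(1-\mu)^2K_g$. Choosing $\mu=1-\sqrt3/2$ and using (10), we find

$$\frac N2-W\le\frac13\Big(\frac32N-W\Big)\le\frac43\,\frac{K_fK_g}{K}\le K_g+\Big(\frac73-\frac4{\sqrt3}\Big)K_f.$$

The square bracket is therefore at least $\frac43(\sqrt3-1)K_f$. This completes the proof of (2).

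## III. The travelling $\psi_-$ soliton

In this section $h=0$ is allowed. We call a soliton *positive* if its Fourier transform $a(k)=(2\pi)^{-1/2}\int\phi e^{-ikx}dx$ is real and nonnegative. The quiescent $\psi_-$ is an example. Fourier positivity has been used in the stability theory of solitary waves since Albert [5], and in symmetry problems in [6].

We will show that *for $0\le h<1$ and $|V|<c$ there is exactly one positive soliton, and it depends analytically on $(h,V)$. For $h>0$ its operator $L$ has one negative eigenvalue and kernel spanned by $\phi'$.*

### A. The spectrum of $L$

Let $\nu\ge0$ be the Fourier transform of $|\phi|^2\phi$; it is a triple convolution of $a$. The stationary equation reads

$$(k^2+1-Vk)\,a(k)-h\,a(-k)=2\nu(k),\tag{12}$$

so that

$$a(k)=2\,\frac{(k^2+1+Vk)\nu(k)+h\nu(-k)}{(k^2+1)^2-V^2k^2-h^2}.$$

The denominator is positive, and hence $a$ is continuous. If $a>0$ on an interval, then $\nu$ and $a$ are positive on the concentric interval three times as long. Thus $a>0$ everywhere.

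Let $H_e$ be the subspace of $H^1$ where $w(-x)=w^*(x)$, and let $H_o=iH_e$. We have $\phi\in H_e$, and $L$ does not couple the two subspaces.

For $w\in H_o$, write $\hat w=ia\theta$ with $\theta$ real. Put $\theta_j=\theta(k_j)$, $k_4=k_1+k_2-k_3$ and

$$d\mu=(2\pi)^{-1}a(k_1)a(k_2)a(k_3)a(k_4)\,dk_1dk_2dk_3.$$

Multiplying (12) by $a\theta^2$ shows that $\int\theta_1^2d\mu$ is finite and that

$$Q(w)=\frac h2\int a(k)a(-k)[\theta(k)+\theta(-k)]^2dk+2\int\theta_1^2\,d\mu.$$

The remaining terms in (7) equal $\int(2\theta_1\theta_2-4\theta_1\theta_3)\,d\mu$. By the symmetries of $d\mu$,

$$\langle Lw,w\rangle=\frac h2\int a(k)a(-k)[\theta(k)+\theta(-k)]^2dk+\frac12\int(\theta_1+\theta_2-\theta_3-\theta_4)^2d\mu.\tag{13}$$

So $L\ge0$ on $H_o$. For a null vector, $\theta$ is continuous. The second term then forces $\theta$ to be affine, and for $h>0$ the first forces it to be odd. Hence for $h>0$ the kernel in $H_o$ is spanned by $\phi'$.

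The subspace $H_e$ is handled by reflection. If $w\in H_e$ and $w(0)=0$, then $\operatorname{sgn}(x)w$ belongs to $H_o$ and gives the same value to the form (7). Since $w(0)$ is real, $L\ge0$ on a hyperplane of $H_e$. As $\langle L\phi,\phi\rangle=-4N$, there is exactly one negative eigenvalue.

Now suppose $Lw=0$ with $w\in H_e$. Since $\phi(0)>0$, some combination $w+\tau\phi$ vanishes at $x=0$. Its form equals $-4N\tau^2$, so $\tau=0$ and $w(0)=0$. Then $\operatorname{sgn}(x)w$ has zero form in $H_o$, so it is a null vector of $L$ and is smooth. This forces $w'(0)=0$, and therefore $w\equiv0$. Thus $L$ is invertible on $H_e$.

We also record that

$$\langle Lw,w\rangle\ge0\quad\text{if $w$ is supported in }x>0,\tag{14}$$

as is seen by applying (13) to $w(x)-w^*(-x)$.

### B. Global continuation

The quotient $R=Q/\sqrt N$ attains its minimum on $H^1$ by the standard concentration-compactness argument. Let $\phi^\sharp$ be the function with Fourier transform $|\hat\phi|$. Passing from $\phi$ to $\phi^\sharp$ does not increase $Q$ and does not decrease $N$. Hence a multiple of some minimiser is a positive soliton.

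For uniqueness we use continuation in a parameter, following the scheme of Frank and Lenzmann [7]. By the implicit function theorem in $H_e$, a positive soliton $\phi_0$ lies on a unique local analytic family of solitons $\phi$.

This family stays positive for $h\ge0$. Indeed, on the hyperplane $\langle|\phi_0|^2\phi_0,w\rangle=0$ of $H_e$, the Hessian of $R$ at $\phi_0$ is $2L/\sqrt N$, which is coercive by section III A. So for nearby parameters $R$ is strictly convex on a fixed ball of the parallel hyperplane through $\phi_0$. Its only minimum there is a multiple of $\phi$. But $\phi^\sharp$ is at least as close to $\phi_0$ as $\phi$ is, and $R(\phi^\sharp)\le R(\phi)$. Therefore $\phi^\sharp=\phi$.

Fix $V$ and decrease $h$, which increases $c$. Along the family $S=N$ and $|dS/dh|=|\operatorname{Re}\int\phi^2|\le CN$, so $\phi$ stays bounded in $H^1$. Also $\max|\phi|=\phi(0)$, and the inequality $Q=2N\le2\phi(0)^2\int|\phi|^2$ bounds $\phi(0)$ from below.

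Consider a sequence of these solitons with $h$ tending to a limit. We claim that their tails are uniformly small. Otherwise translates by some $x_j\to+\infty$ converge locally to a soliton $\chi$. The form (7) of $\chi$ is negative on $\chi$ itself, hence on a compactly supported approximation of $\chi$. Moving this test function to $x_j$ contradicts (14).

A subsequence therefore converges in $L^4$, and by the equation in $H^1$, to a positive soliton. So the family extends down to $h=0$, where the only positive soliton is

$$\phi=Ae^{iVx/2}\operatorname{sech}Ax,\qquad A=\sqrt{1-V^2/4}.\tag{15}$$

Distinct families cannot meet, by local uniqueness. The positive soliton is thus unique, analytic in $(h,V)$, and a minimiser of $R$. It is the travelling $\psi_-$.

### C. Approach to the limit speed

We next show that, uniformly for $h$ in compact subsets of $[0,1)$,

$$P\sim p\sqrt{c-V},\qquad\frac{dP}{dV}\sim-\frac{p}{2\sqrt{c-V}},\qquad p=\frac{8(1-h^2)}{3+\sqrt{1-h^2}}\sqrt{\frac2c},\tag{16}$$

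as $V\to c$. Take any sequence of parameters with $V=c-\epsilon^2$, $\epsilon\to0$ and $h$ convergent. We suppress the index and pass to subsequences freely.

Put $k_0=\sqrt{A_+A_-}$ and define the envelope $y(s)\in H_e$ by

$$A_+^{-1/2}f+iA_-^{-1/2}g=\epsilon\,e^{ik_0x}y(\epsilon x).$$

Regard $y$ as a real two-component vector, and define the symmetric matrix $\mathcal A(s)$ by

$$y\cdot\mathcal Ay=A_+(\operatorname{Re}e^{ik_0s/\epsilon}y)^2+A_-(\operatorname{Im}e^{ik_0s/\epsilon}y)^2.$$

With $b=k_0^2-i\epsilon k_0\partial_s$, identity (4) gives the exact formulas

$$Q=\epsilon^3q(y),\quad q(y)=\int y'\cdot\mathcal Ay'+\langle by,y\rangle,\quad P=\epsilon\langle by,y\rangle,\quad N=\epsilon^3\int(y\cdot\mathcal Ay)^2.$$

The forms $q$ are uniformly coercive on $H^1$. The average of $\mathcal A^{-1}$ over a period is $\alpha^{-1}I$, and that of $(y\cdot\mathcal Ay)^2$ is $\beta|y|^4$, where

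$$\alpha=2k_0^2/c,\qquad\beta=(3+k_0^2)/4.$$

We use the usual one-dimensional averaging argument. Suppose $u$ is bounded in $H^1$ and $-(\mathcal Au')'+bu$ converges weakly in $L^2$ to $F$. Then $\mathcal Au'$ is bounded in $H^1$ and converges locally uniformly. Writing $u'=\mathcal A^{-1}(\mathcal Au')$, we see that the weak limit of $u$ solves $-\alpha u''+k_0^2u=F$.

The averaged stationary equation is $-\alpha y''+k_0^2y=2\beta|y|^2y$. Its only solution in $H_e$ with $y(0)>0$ is

$$y_0=k_0\beta^{-1/2}\operatorname{sech}\big(\sqrt{c/2}\,s\big).$$

Let $u$ solve $-(\mathcal Au')'+bu=2\beta y_0^3$. Then $u\rightharpoonup y_0$ and $q(u)\to2\beta\int y_0^4$. Using $u$ as a trial function in $R$ gives

$$\limsup\int(y\cdot\mathcal Ay)^2\le\beta\int y_0^4.\tag{17}$$

Hence $y$ is bounded in $H^1$. As in section III B, $y(0)$ is bounded below, so $y\rightharpoonup y_0$. By (17) nothing is lost at infinity, and the convergence holds in $L^4$ and hence uniformly. Testing the equation with $y$ times a cutoff supported at large $|s|$ shows that the $L^2$ tails are uniformly small. So $y\to y_0$ in $L^2$, and $P/\epsilon\to k_0^2\int y_0^2=p$.

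Let $\epsilon^{-2}z$ be the envelope of $\partial_V\phi$. It solves

$$-(\mathcal Az')'+bz-2(y\cdot\mathcal Ay)\mathcal Az-4(z\cdot\mathcal Ay)\mathcal Ay=by,$$

and $\epsilon\,dP/dV=2\langle by,z\rangle$.

If $z$ were unbounded in $H^1$, then $u=z/\|z\|_{H^1}$ would converge weakly to a null vector in $H_e$ of the averaged linearisation. That kernel is spanned by $iy_0$ and $y_0'$, which lie in $H_o$. So $u\rightharpoonup0$, and the equation gives $q(u)\to0$, a contradiction.

Thus $z$ converges weakly to the solution $-\frac12(y_0+sy_0')$ of the averaged equation. It follows that $\epsilon\,dP/dV\to-p/2$, which proves (16).

### D. Stable and unstable velocities

Let $0<h<1$ and $V\ge0$. We apply the theorem of Grillakis, Shatah and Strauss [8]. It assumes a smooth family of solitons for which $L$ has one negative eigenvalue, kernel spanned by $\phi'$, and the rest of its spectrum positive and bounded away from zero. It concludes orbital stability if $d^2S/dV^2>0$ and orbital instability if $d^2S/dV^2<0$.

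We have verified these hypotheses, and $dS/dV=-P$. Hence *$\psi_-$ is orbitally stable where $dP/dV<0$ and unstable where $dP/dV>0$.* By (16) it is stable on an interval adjoining $c$. By analyticity, $dP/dV$ has finitely many zeros in $[0,c)$.

The derivative $\zeta=\partial_V\phi\in H_e$ satisfies

$$L\zeta=-i\phi',\qquad\langle L\zeta,\zeta\rangle=\tfrac12\,dP/dV.\tag{18}$$

Since $L$ has only one negative direction, $dP/dV\le0$ implies (8). Therefore *$\psi_-$ is unstable whenever (2) fails.*

For $h>1/3$ we can add that $dP/dV\le0$ implies $V^2>3h-1$. Positivity gives $N-W=\frac12(N+\operatorname{Re}\int\phi^4)\ge N/2$. Then (10) yields $K_g>N/4$, and so $T>K_f-N/4$. Equation (5) at $x=0$ gives $\max|\phi|\le A_-$, and the last identity in (6) becomes $(3h-1)G\le K_f-N/2$. By (11),

$$(3h-1)T^2\le V^2K_f(K_f-N/2)\le V^2(K_f-N/4)^2<V^2T^2.$$

As $h\to1$, the stable velocities therefore contract to $\sqrt2$. This also shows that the coefficient of $h$ in (2) cannot exceed $2$.

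Finally let $h$ be small. At $h=0$ we have $P=V\sqrt{1-V^2/4}$, whose only critical point in $[0,2)$ is $\sqrt2$, with second derivative $-2$. By analyticity and the uniformity of (16), *there is exactly one threshold $V_c$ for small $h$.* From (15),

$$\partial_hS|_{h=0}=-F(V),\qquad F(V)=\frac{\pi V}{\sinh\big(\pi V/\sqrt{4-V^2}\big)}.$$

Hence $\partial_hP=F'(V)$ at $h=0$, and

$$V_c=\sqrt2+\tfrac12F''(\sqrt2)\,h+O(h^2),$$

where

$$\tfrac12F''(\sqrt2)=\frac{\pi^2\,[2\pi(2\coth^2\pi-1)-5\coth\pi]}{\sqrt2\,\sinh\pi}\approx0.82.$$

At $h=0.1$ this gives $1.50$; the value tabulated in [3] is $1.49$.

## IV. Stable complexes

For $A_+-A_-<V<c$ the spatial exponents form a quadruplet $\pm\kappa\pm i\omega$ with $\kappa,\omega>0$, and soliton tails oscillate. That such tails bind solitons is classical [9,10]. Stability of the bound states depends on the equation. Pairs can be spectrally stable in the fifth-order KdV equation [11], whereas the complexes of the fourth-order Schrödinger equation studied in [12] are unstable.

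We prove the following. *Let $0<h<1$ and $A_+-A_-<V<c$, and suppose that $dP/dV<0$ on the $\psi_-$ branch. Then for every $n\ge2$ and every choice of polarities there are infinitely many linearly stable complexes of $n$ solitons $\psi_-$ with velocity $V$.* By (16), the hypothesis holds for every $h$ once $V$ is close to $c$.

### A. Widely separated solitons

Let $\phi$ be a soliton for which $L$ has $m$ negative eigenvalues and kernel spanned by $\phi'$. Put

$$\phi_j=\sigma_j\phi(x-x_j),\qquad\sigma_j=\pm1,\qquad\Phi=\sum_{j=1}^n\phi_j.$$

Suppose the separations $\ell_j=x_{j+1}-x_j$ all lie in $[\ell,\ell+2\pi/\omega]$. The symbol $o(1)$ refers to $\ell\to\infty$. Let $L_\Phi$ be the operator (7) with $\Phi$ in place of $\phi$, and $\Lambda_\Phi=-iL_\Phi$.

If $\mathcal T$ is a compact operator and $\mathcal T_j$ are its translates, then $\|\mathcal T_i\mathcal T_j\|\to0$ for $i\ne j$. For self-adjoint $\mathcal T$, the sum $\sum\mathcal T_j$ is thus a direct sum up to $o(1)$. We apply this to $1-L_0^{-1}L$, which is compact and self-adjoint in the scalar product defined by $Q$. This gives the first two of the following facts.

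(i) On the space $H$ of functions orthogonal to all $\phi_j'$, the form of $L_\Phi$ is nondegenerate, uniformly in $\ell$, and has $nm$ negative directions.

(ii) Suppose $L$ is coercive on the orthogonal complement of $e_1,\dots,e_r$. Then $L_\Phi$ is coercive on any subspace on which the products with all $e_k(\cdot-x_j)$ are $o(\|w\|)$. To see this, apply the same argument to $L+C\sum e_k\otimes e_k$, which is coercive for large $C$.

(iii) Let a contour enclose only isolated eigenvalues of $\Lambda$, and let $\Pi_j$ be the translates of the corresponding spectral projection. Then the projection of $\Lambda_\Phi$ for this contour is $\Pi=\sum\Pi_j+o(1)$, as an operator from $L^2$ to $H^2$. Its rank is $n$ times that of $\Pi_1$.

To prove (iii), write $\Lambda_\Phi=-iL_0+\sum B_j+o(1)$, where $B_j$ is the localised potential of the $j$th soliton. Let $\mathcal R_0$ and $\mathcal R_j$ be the resolvents of $-iL_0$ and $-iL_0+B_j$. On the contour,

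$$(\Lambda_\Phi-\lambda)\Big[\mathcal R_0+\sum_j(\mathcal R_j-\mathcal R_0)\Big]=1+\sum_{i\ne j}B_i(\mathcal R_j-\mathcal R_0)+o(1)=1+o(1),$$

because $\mathcal R_j-\mathcal R_0$ is compact. As $\Lambda_\Phi-\lambda$ is Fredholm of index zero, the bracket is its resolvent up to $o(1)$. Integration along the contour gives (iii).

All three facts persist if $\Phi$ is changed by $o(1)$ in $H^1$. Moreover, the range and kernel of $\Pi$ are orthogonal for the form of $L_\Phi$ whenever the contour is symmetric about both axes. This follows from $\Lambda_\Phi^\dagger L_\Phi=-L_\Phi\Lambda_\Phi$.

### B. Existence

We use the Lyapunov–Schmidt reduction, as in [13]. Since $\|S'(\Phi)\|=O(e^{-\kappa\ell})$, fact (i) and the contraction principle give a unique small $w\in H$ such that $S'(\Phi+w)$ is a combination of the $\phi_j'$. This $w$ is $O(e^{-\kappa\ell})$ and is smooth in the $x_j$.

The reduced action $\Sigma=S(\Phi+w)$ depends only on the separations. Expanding $S$ gives

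$$\Sigma=nS(\phi)-2\sum_{j=1}^{n-1}\sigma_j\sigma_{j+1}J(\ell_j)+O(\ell e^{-2\kappa\ell}),\qquad J(\ell)=\langle2|\phi|^2\phi,\phi(\cdot-\ell)\rangle.\tag{19}$$

To evaluate $J$, introduce $\Omega(u,v)=u\cdot v'-u'\cdot v+V(iu)\cdot v$. It is a nondegenerate form on Cauchy data, and its $x$-derivative is $L_0u\cdot v-u\cdot L_0v$. By the stable manifold theorem, $\phi=u_\pm+O(e^{-3\kappa|x|})$ as $x\to\pm\infty$, where $u_\pm$ are nonzero decaying solutions of $L_0u=0$. Integrating by parts over $x<\ell/2$ gives

$$J(\ell)=\Omega\big(u_+,u_-(\cdot-\ell)\big)+O(e^{-2\kappa\ell})=C_0e^{-\kappa\ell}\cos(\omega\ell+\delta)+O(e^{-2\kappa\ell}).$$

Here $C_0\ne0$. Indeed, the translates of $u_-$ span the solutions decaying at $-\infty$, because $\omega\neq0$. Also $\Omega$ vanishes on pairs of solutions decaying at $+\infty$. So $C_0=0$ would make $u_+$ $\Omega$-orthogonal to every solution.

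Let each $\ell_j$ range over a half-period of the cosine on which its term in (19) is positive to leading order. On the boundary of the resulting box one of these terms vanishes. This lowers the sum below its maximum by an amount of order $e^{-\kappa\ell}$, which dominates the error. Hence $\Sigma$ has an interior maximum. The opposite half-periods give an interior minimum. Since $\ell$ can be any large number, there are infinitely many of each.

The vectors $t_j=\partial_{x_j}(\Phi+w)$ satisfy $\langle t_j,\phi_i'\rangle=-\delta_{ij}\|\phi'\|^2+o(1)$. They therefore span a complement of $H$, and at a critical point of $\Sigma$ the function $\Phi+w$ is an exact soliton. Denote its operator (7) by $L_n$.

Differentiating the equation for $w$ shows that $L_nt_j$ is a combination of the $\phi_i'$. Thus the $t_j$ are $L_n$-orthogonal to $H$. The Hessian of $\Sigma$ is $2\langle L_nt_i,t_j\rangle$.

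### C. Complexes of $\psi_-$ solitons

Let $\phi$ be the positive soliton, with $dP/dV<0$, so that $m=1$. Choose a *maximum* of $\Sigma$. The $t_j$, together with the $n$ negative directions in $H$, span a $2n$-dimensional space $\Xi$ on which $L_n\le0$.

For a single soliton, zero lies in the gap of the continuous spectrum of $\Lambda$ and is an isolated eigenvalue. By (18), $\Lambda\zeta=-\phi'$. The Jordan chain stops there because $dP/dV\ne0$.

The complementary invariant subspace is the orthogonal complement of $i\phi'$ and $i\zeta$, and $L$ is coercive on it. In $H_e$ this follows from $\langle L\zeta,\zeta\rangle<0$. In $H_o$ it follows from (13) and $\langle i\zeta,\phi'\rangle\ne0$.

Take a small circle around zero. By (iii), the projection $\Pi$ of the complex has rank $2n$. If $\Pi w=0$, the products of $w$ with the translates of $i\phi'$ and $i\zeta$ are $o(\|w\|)$. So by (ii), $L_n$ is coercive on $\ker\Pi$.

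It follows that $\Pi$ is injective on $\Xi$, and so maps $\Xi$ onto its whole range. For $w\in\Xi$,

$$\langle L_n\Pi w,\Pi w\rangle=\langle L_nw,w\rangle-\langle L_n(1-\Pi)w,(1-\Pi)w\rangle\le0.$$

Hence $L_n$ is negative semidefinite on the range of $\Pi$.

The linearised flow preserves both subspaces and conserves the form on each. On $\ker\Pi$ it is therefore bounded. On the finite-dimensional range, semidefiniteness gives

$$\|w_t\|^2=\|L_nw\|^2\le C\,|\langle L_nw,w\rangle|=\text{const},$$

so $w$ grows at most linearly. The complex is linearly stable.

### D. The $\psi_+$ solitons and their complexes; small $h$

The same method covers slow solitons. *Fix $0<V<\sqrt2$. For all sufficiently small $h>0$ the travelling $\psi_+$ is linearly stable, and for every $n\ge2$ it forms infinitely many linearly stable $n$-soliton complexes.* For quiescent solitons, related perturbative results go back to [14,15].

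The substitution $\phi\to i\phi$ reverses the sign of $h$. So $\psi_+$ is the continuation of (15) in $H_e$ to small negative $h$. Its tails oscillate, and $dP/dV>0$.

At $h=0$ the kernel of $L$ is spanned by $\phi'$ and $i\phi$. For $h<0$ we have $\langle Li\phi,i\phi\rangle=2h\operatorname{Re}\int\phi^2<0$, because $F(V)>0$. One of the two zero eigenvalues therefore becomes negative. Thus $m=2$, and the kernel is spanned by $\phi'$.

At $h=0$ the generalised kernel of $\Lambda$ is four-dimensional, and $L$ is coercive on the complementary invariant subspace [16]. For small $h$ this splitting persists. The four-dimensional part decomposes $L$-orthogonally into $Y_0=\operatorname{span}\{\phi',\zeta\}$ and an invariant plane $Y_1$ with nonzero eigenvalues.

By (18), $L\ge0$ on $Y_0$. Both negative directions must then lie in $Y_1$, so $L$ is negative definite there. The form is semidefinite on each invariant piece, and linear stability follows as in section IV C.

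For complexes we now choose a *minimum* of $\Sigma$. By (i), $L_n$ has exactly $2n$ negative directions. Let $\Pi^0$ and $\Pi^1$ be the projections given by (iii) for the eigenvalues belonging to $Y_0$ and $Y_1$.

The range of $\Pi^1$ has dimension $2n$ and is close to the sum of the translates of $Y_1$. So $L_n$ is negative definite on it. This uses up all the negative directions, and hence $L_n\ge0$ on the range of $\Pi^0$. By (ii), $L_n$ is coercive on $\ker(\Pi^0+\Pi^1)$. These complexes are therefore linearly stable as well.

## V. Concluding remarks and open problems

We have obtained two principal results. The first is the bound (2), which turns the observation of [1] on strongly forced solitons into an inequality for all energetically stable solutions. As $h\to1$ it excludes speeds below $1.397$, while stable solitons exist at speeds approaching $\sqrt2=1.414\ldots$

The second is the existence of linearly stable complexes of every size for every $0<h<1$. For weak driving they also occur at any prescribed speed in $(0,\sqrt2)$. The construction in section IV B needs no stability assumption. It shows that the small-$h$ bifurcation diagram of [1], whose completeness was questioned there, has infinitely many further branches.

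Several questions remain open. The computations of [1] indicate a single stability threshold on the $\psi_-$ branch for every $h$. We have proved this only for small $h$, and in general have shown that there are finitely many.

The bound (2) concerns energetic stability. It does not exclude slow solitons that are linearly stable with negative-energy modes, such as those of section IV D. The constant $c^2/8$ is probably far from optimal.

The stability of the complexes is linear only. Their negative-energy modes may be slowly amplified by nonlinear radiation. Finally, our arguments rely on the conservation of energy and momentum, so they do not decide whether a damped soliton can travel stably [2].
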